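\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,right=3cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\title[The critical point of quasi-concave solutions]{Uniqueness of the critical point for quasi-concave solutions of $p$-Laplace equations in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

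\begin{document}

\begin{abstract}
For every $N\ge2$ and $p>1$, a quasi-concave solution of the Dirichlet problem for $-\Delta_pu=f(u)$ in a bounded convex domain of $\R^N$ has exactly one critical point, provided the positive reaction $f$ is semiconcave near $\max u$. In the plane, continuity of $f$ is enough. The proof bounds the Hessian near the maximum, and for $p\ge2$ it shows that $u$ decays at least quadratically there, which is the optimal rate. Strict concavity results for the $p$-torsion function and the first eigenfunction follow in all dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
We study the critical set of quasi-concave solutions to
\begin{equation}\label{eq}
\begin{cases}
-\Delta_pu=f(u)&\text{in $\Omega$},\\
u>0&\text{in $\Omega$},\\
u=0&\text{on $\partial\Omega$}.
\end{cases}
\end{equation}
Throughout, $N\ge2$, $p>1$, the set $\Omega\subset\R^N$ is open, bounded and convex, and $f$ is continuous and positive on $\R_+=(0,+\infty)$. A solution is a function $u\in C^1(\Omega)\cap C^0(\overline\Omega)$ satisfying the equation weakly. It is quasi-concave if all the sets $\{u\ge t\}$ are convex. We write
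\[
M=\max_\Omega u,\qquad \A=\{u=M\},\qquad p'=\frac p{p-1}.
\]

The model cases are the torsion function ($f\equiv1$) and the first eigenfunction. For $p=2$ they are well understood. The functions $\sqrt u$ and $\log u$, respectively, are concave \cite{Makar,BL,Kor,Ken}, and the constant rank theorem \cite{CF,KL,BG} shows that their Hessians are negative definite. In particular there is only one critical point.

For $p\ne2$, Sakaguchi \cite{Saka} proved the concavity of $u^{1/p'}$ and of $\log u$, and more general reactions are treated in \cite{BMS1}. The critical set is then the convex set $\A$, which has empty interior. It is much less clear that $\A$ is a point. The equation degenerates exactly on $\A$, so the constant rank theorem only describes its complement. Moreover, for each $1\le k<N$ a negative multiple of $|(x_1,\dots,x_k)|^{p'}$ is a concave solution of $-\Delta_pu=1$ which is maximal on a whole subspace.

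Borrelli, Mosconi and Squassina \cite[Theorem 1.1]{BMS2} proved that $\A$ is a point for quasi-concave solutions when $N=2$, $f$ is locally Lipschitz and $f(t)/t^{p-1}$ is non-increasing. They reflect caps of the super-level sets, and they show by an example that the required caps need not exist in $\R^3$. Since then, stable solutions in planar domains, not assumed to be quasi-concave, have been studied in \cite{GMSW}. A possible extension of \cite{BMS2} to higher dimensions for large $p$ is discussed in \cite{GS}, and homogeneous solutions of the $p$-torsion equation are investigated in \cite{Enache}. To our knowledge, for $N\ge3$ and $p\neq2$ the uniqueness of the critical point in a general convex domain has remained open, even in the two model cases.

\subsection{Main results}
We say that $f$ is \emph{semiconcave near $M$} if, for some $\delta_0,L>0$,
\begin{equation}\label{sc}
\text{$f$ is $L$-Lipschitz and $t\mapsto f(t)-L\,t^2$ is concave on $[M-\delta_0,M]$.}
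\end{equation}

\begin{theorem}\label{main}
Let $N\ge2$, $p>1$, and let $u$ be a quasi-concave solution of \eqref{eq}, with $f$ semiconcave near $M$. Then $u$ has exactly one critical point $x_0$. Moreover, there are $c>0$ and a neighbourhood $\mathcal U$ of $x_0$ such that
\begin{equation}\label{all}
D^2u\le-c\,|\nabla u|\,I\quad\text{in $\mathcal U\setminus\{x_0\}$},\qquad M-u(x)\ge c\,|x-x_0|^{2p'}\quad\text{in $\Omega$},
\end{equation}
and, if $p\ge2$,
\begin{equation}\label{quad}
D^2u\le-c\,I\quad\text{in $\mathcal U\setminus\{x_0\}$},\qquad M-u(x)\ge c\,|x-x_0|^{2}\quad\text{in $\Omega$}.
\end{equation}
\end{theorem}

In the plane, uniqueness needs nothing beyond the standing assumptions.

\begin{theorem}\label{cont}
Let $u$ be a quasi-concave solution of \eqref{eq}, with $f$ merely continuous and positive. Then the critical set of $u$ is $\A$, and $\dim\A\le N-2$. In particular, if $N=2$ then $u$ has exactly one critical point.
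\end{theorem}

\begin{remark}
A few comments are in order.
\begin{itemize}
\item Theorem \ref{cont} contains the main theorem of \cite{BMS2}, and removes both its Lipschitz and its monotonicity assumption.
\item Condition \eqref{sc} holds whenever $f$ is $C^{1,1}$ near $M$. It therefore covers $f(t)=t^q$ for every $q$, as well as $f(t)=e^t$. No stability of $u$, no concavity of a transform of $u$, and no smoothness or strict convexity of $\Omega$ is assumed.
\item The estimates \eqref{quad} fail for every $p<2$, because the torsion function of a ball has $M-u=c\,|x-x_0|^{p'}$. For $p>2$ the same example suggests an exponent smaller than $2$. However, Example \ref{example} shows that the exponent $2$ cannot be lowered for any $p>2$.
\end{itemize}
\end{remark}

As in \cite{BMS1,BMS2}, set
\[
F(t)=\int_0^tf(\tau)\,d\tau,\qquad\varphi(t)=\int_1^tF(\tau)^{-1/p}\,d\tau.
\]
The next statement was obtained in \cite{BMS2} for $N=2$ and $f\in C^{1,\alpha}_{\rm loc}(\R_+)$.

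\begin{corollary}\label{strict}
Let $\Omega\subset\R^N$ be bounded and convex with $C^2$ boundary, and let $f$ be locally H\"older continuous on $[0,+\infty)$ and positive on $\R_+$. Suppose that $F^{1/p}$ is concave and $F/f$ is convex on $\R_+$. If $u\in W^{1,p}_0(\Omega)$ solves \eqref{eq}, then $\varphi(u)$ is strictly concave, and its Hessian is negative definite away from its maximum point.
\end{corollary}

Thus, in every dimension, $u^{1/p'}$ is strictly concave when $u$ is the $p$-torsion function, and $\log u$ is strictly concave when $u$ is the first eigenfunction.

\subsection{Sketch of proof}
On a super-level set close to the maximum, $f(u)$ is almost constant. This allows us to show, by the method of Korevaar and Kennington \cite{Kor,Ken}, that a power $v$ of $u-M+\delta$ is concave there when $\delta$ is small.

Let $\lambda\ge0$ be the least eigenvalue of $-D^2v$, and let $\Lin$ be the linearisation of $\Delta_p$ at $v$. Constant rank theorems rest on the fact that quantities like $\lambda$ are supersolutions of a linear equation. This point of view is explicit in \cite{SW}, and in \cite{BIS} for viscosity supersolutions. We need to know how the coefficients blow up at the critical set, and we prove that
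\begin{equation}\label{intro}
\Lin\lambda\le C\big(|\nabla v|^{p-1}+\lambda\,|\nabla v|^{p-3}\big)|\nabla\lambda|+C\lambda+C\frac{\lambda^2}{|\nabla v|^2}.
\end{equation}
The singular terms are \emph{quadratic} in $(\lambda,\nabla\lambda)$. Hence they are of order $\eps^2$ when $\lambda$ is compared with $\eps\,(|\nabla v|+\max v-v)$, while this barrier is a strict subsolution by a margin of order $\eps$. The barrier vanishes on $\A$, so no information on $\A$ is needed for the comparison, and we get $\lambda\ge\eps|\nabla v|$. The level sets near the maximum are therefore uniformly convex, and they can only shrink to a point. For $p=N=2$, curvature bounds on level lines were used to this end in \cite{APP}.

For $p>2$ we then regard $\lambda/|\nabla v|^2$ as a potential. We control it by the $2\times2$ minors of $D^2v$, which are Jacobians, and we conclude with the Green function estimate of \cite{FJK}. The treatment of $\Lin$ as an operator with weight $|\nabla v|^{p-2}$ is in the spirit of \cite{DaSc}.

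Theorem \ref{cont} has a different proof, which compares $u$ with one-dimensional solutions at equal levels and thus never differentiates $f$.

Two questions are left open. We do not know whether, for $N\ge3$, Lipschitz continuity of $f$ can replace \eqref{sc}. Also, for $p<2$ we expect the optimal exponent in \eqref{all} to be $p'$ rather than $2p'$. We confirm this only for the planar torsion function, in Remark \ref{planar}.

\subsection{Outline of the paper}
Section \ref{prel} identifies the critical set with $\A$, constructs $v$ and proves \eqref{intro}. The two theorems and the corollary are proved in Section \ref{proofs}. The Appendix deals with the optimality of the exponents.

\medskip
\emph{Notations:} $B_r(x)$ is an open ball and $B_r=B_r(0)$. For $0\le t<M$ we set $\K_t=\{u\ge M-t\}$, a compact convex subset of $\Omega$. For $\xi\ne0$,
\[
a(\xi)=D^2\frac{|\xi|^p}p=|\xi|^{p-2}\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big),\qquad S(\xi)=a(\xi)^{1/2}.
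\]
The first and second derivatives of a function $Q$ of $\xi$ in the direction $e$ are $DQ[e]$ and $D^2Q[e,e]$. The positive constants $c,C$ may change from line to line.

\section{Preliminaries}\label{prel}

\subsection{The critical set}
We recall that $\sigma=|\nabla u|^{p-2}\nabla u$ belongs to $W^{1,2}_{\rm loc}(\Omega)$, see \cite{Lou,CM}. By Schauder theory, $u$ is $C^{2,\alpha}$ near any non-critical point around which $f(u)$ is Lipschitz. Since $f(M)>0$, the set $\A$ has empty interior.

\begin{lemma}\label{crit}
If $u$ is a quasi-concave solution of \eqref{eq}, then $\nabla u\ne0$ in $\Omega\setminus\A$. In particular, the interior of $\K_t$ is $\{u>M-t\}$.
\end{lemma}

\begin{proof}
Let $u(x_*)<M$, and choose a closed ball $\overline B_{2\rho}(y)$ on which $u>u(x_*)$. For $x$ near $x_*$, quasi-concavity gives $\langle\nabla u(x),z-x\rangle\ge0$ for all $z$ in this ball. Hence, with $e=y-x_*$,
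\[
\partial_eu\ge\rho\,|\nabla u|\qquad\text{near $x_*$}.
\]
There, the function $\phi=(\partial_eu)^{p-1}=|\sigma|^{2-p}\langle\sigma,e\rangle^{p-1}$ is comparable to $|\sigma|$. It is a Lipschitz function of $\sigma$ on the cone $\{\langle\sigma,e\rangle\ge\rho|\sigma|\}$, so it belongs to $W^{1,2}$. Put
\[
\tilde a=\frac{a(\nabla u)}{(p-1)(\partial_eu)^{p-2}}\quad\text{where $\nabla u\ne0$},\qquad\tilde a=I\quad\text{elsewhere}.
\]
This matrix is bounded and uniformly elliptic. We have $\partial_e\sigma=\tilde a\nabla\phi$ a.e., since both sides vanish a.e.\ on $\{\sigma=0\}$. Differentiating the equation, we get
\[
\Div(\tilde a\nabla\phi)=-\partial_e\big(f(u)-f(u(x_*))\big).
\]
If $\nabla u(x_*)=0$, the Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} yields
\[
\sup_{B_r(x_*)}|\sigma|\le C\,r\sup_{B_{4r}(x_*)}|f(u)-f(u(x_*))|=o(r).
\]
By the divergence theorem $\int_{B_r(x_*)}f(u)\,dx=o(r^N)$, which contradicts $f(u(x_*))>0$.
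\end{proof}

\subsection{Concavity near the maximum}

\begin{lemma}\label{conc}
Under the assumptions of Theorem \ref{main}, let $m=1+\frac3{2(p-1)}$. For small $\delta>0$ the function
\[
v=\Big(\frac{u-M+\delta}\delta\Big)^{1/m}
\]
is concave on $\K_\delta$. In the interior of $\K_\delta$ it solves
\begin{equation}\label{eqv}
-\Delta_pv=\beta(v,\nabla v),\qquad\beta(s,\xi)=\frac{H(s)}{s^2}+\frac32\,\frac{|\xi|^p}s,
\end{equation}
where $H$ is positive, concave and locally Lipschitz on $(0,1]$.
\end{lemma}

\begin{proof}
Since $(m-1)(p-1)=3/2$, a computation gives \eqref{eqv} with
\[
H(s)=(m\delta)^{1-p}s^{1/2}\tilde f(s),\qquad\tilde f(s)=f(M-\delta+\delta s^m).
\]
For $\delta\le\min\{\delta_0,1\}$, condition \eqref{sc} implies $|\tilde f'|\le C\delta s^{m-1}$ and $\tilde f''\le C\delta s^{m-2}$ in the sense of distributions on $(0,1)$. Therefore
\[
(s^{1/2}\tilde f)''\le s^{-3/2}\Big(-\frac14\min_{[M-\delta,M]}f+C\delta\Big)<0
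\]
for small $\delta$. So $H$ is concave. As $H(0)=0$, the quotient $H(s)/s$ is non-increasing, and $\beta$ is strictly decreasing in $s$.

Suppose that
\[
\frac{v(x_+)+v(x_-)}2-v(x),\qquad x=\frac{x_++x_-}2,
\]
has a positive maximum at $(x_+,x_-)\in\K_\delta\times\K_\delta$. The midpoint $x$ is interior, for otherwise all three points would lie on $\partial\K_\delta$, where $v=0$. The points $x_\pm$ are interior too. Indeed, by Lemma \ref{crit}, moving a boundary point by $\tau\nabla u$ increases $v$ by at least $c\,\tau^{1/m}$, while $v(x)$ changes by $O(\tau)$.

Hence $v$ has the same gradient $\xi$ at the three points. Clearly $x\notin\A$, so $\xi\ne0$ and $v$ is $C^2$ near them. Let $v_\pm=v(x_\pm)$ and $\bar v=(v_++v_-)/2>v(x)$. We move $x_\pm$ in the directions $v_\pm S(\xi)e_j$ and sum the second order conditions over $j$. This gives
\[
\bar v^2\beta(v(x),\xi)\le\frac{v_+^2\beta(v_+,\xi)+v_-^2\beta(v_-,\xi)}2\le\bar v^2\beta(\bar v,\xi),
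\]
where the second inequality is the concavity of $s\mapsto s^2\beta(s,\xi)$. This contradicts the strict monotonicity of $\beta$.
\end{proof}

\subsection{The least eigenvalue of the Hessian}\label{least}
In this subsection $O\subset\R^N$ is open, bounded and convex, and $v\in C^1(\overline O)$ is a concave function whose set $Z$ of maximum points is contained in $O$. We assume that $v$ is a weak solution in $O$ of
\begin{equation}\label{gen}
-\Delta_pv=\beta(v,\nabla v)=\frac{H(v)}{\ell(v)^2}+\frac{\kappa(\nabla v)}{\ell(v)},\qquad\kappa(\xi)=\kappa_0+\kappa_1|\xi|^p.
\end{equation}
Here $\kappa_0,\kappa_1\ge0$, the function $H\ge0$ is concave, $\ell>0$ is convex, and both are Lipschitz on the interval $v(\overline O)$. Then $v\in C^{2,\alpha}_{\rm loc}(O\setminus Z)$, and on $O\setminus Z$ we set
\[
\xi=\nabla v,\qquad W=-D^2v\ge0,\qquad\lambda=\text{least eigenvalue of $W$}.
\]
The equation reads $\Tr(a(\xi)W)=\beta$, so that
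\begin{equation}\label{W}
c\,\beta\,|\xi|^{2-p}\le|W|\le C\,|\xi|^{2-p}.
\end{equation}
Since the third derivatives of $|\xi|^p$ are symmetric, the linearised operator is
\begin{equation}\label{L}
\Lin b:=\Div\big(a(\xi)\nabla b\big)=\Tr(a\,D^2b)-\Tr\big(W\,Da[\nabla b]\big).
\end{equation}

The function $v$ need not have four derivatives, so we prove \eqref{intro} through second differences. The variations combine Kennington's weights with the square root of the coefficient matrix, a device familiar from \cite{IL}.

\begin{lemma}\label{key}
There is a constant $C$ with the following property. If $b$ is $C^2$ and $\lambda-b$ has a local minimum at $x_*\in O\setminus Z$, then at $x_*$
\begin{equation}\label{visc}
\Lin b\le C\big(|\xi|^{p-1}+\lambda\,|\xi|^{p-3}\big)|\nabla b|+C\lambda+C\lambda^2|\xi|^{-2}.
\end{equation}
If $p=2$, then $\Delta b\le C(|\nabla b|+\lambda)$ at any local minimum point $x_*\in O$ of $\lambda-b$.
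\end{lemma}

\begin{proof}
Adding a constant and $-|x-x_*|^4$ to $b$, we can assume that $\lambda-b$ vanishes at $x_*$ and is positive elsewhere in a closed ball $\overline B\subset O\setminus Z$ centred at $x_*$. Let
\[
\Theta(x,h)=2v(x)-v(x+h)-v(x-h)\ge0.
\]
Fix $\eps>0$. For small $\eta>0$, let $(x,h)$ minimise
\[
\frac{\Theta(x,h)}{|h|^2}-b(x)+\eps\Big(\frac{|h|}\eta-2\Big)^2\qquad\text{over $\overline B\times\{\eta\le|h|\le3\eta\}$},
\]
and let $\mu$ be the minimum. We have $\Theta=\langle W(x)h,h\rangle+o(|h|^2)$ uniformly on $\overline B$. Hence, along a sequence $\eta\to0$,
\[
\mu\to0,\qquad x\to x_*,\qquad|h|/\eta\to2,\qquad h/|h|\to e,\quad\text{where }W(x_*)e=\lambda(x_*)e.
\]
In particular $(x,h)$ is eventually an interior minimum point of
\begin{equation}\label{min}
\Theta-|h|^2(b+\mu)+\eps\,\pi(h),\qquad\pi(h)=|h|^2\big(|h|/\eta-2\big)^2,
\end{equation}
and $D^2\pi$ is bounded there independently of $\eta$. All limits below are taken along this sequence, and their values are evaluated at $x_*$.

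We regard $H,\ell,\kappa,S$ as functions of position, by composing them with $v$ or $\nabla v$. For any function $Q$ of position we write
\[
Q=Q(x),\qquad Q_\pm=Q(x\pm h),\qquad\bar Q=\frac{Q_++Q_-}2,\qquad\hat Q=\frac{Q_+-Q_-}2.
\]
The first order condition in $x$ for \eqref{min} is $2(\xi-\bar\xi)=|h|^2\nabla b$. Moreover $(\xi_\pm-\xi)/|h|\to\mp\lambda e$. For $Q=S$ or $Q=\kappa$, Taylor's formula in the variable $\xi$ therefore gives
\begin{equation}\label{lim1}
\frac{\hat Q}{|h|}\to-\lambda\,DQ[e],\qquad\frac{2(\bar Q-Q)}{|h|^2}\to-DQ[\nabla b]+\lambda^2D^2Q[e,e].
\end{equation}
Since $\bar v=v-\Theta/2$, the assumptions on $H$ and $\ell$ give
\begin{equation}\label{lim2}
\bar H\le H+C\Theta,\qquad\bar\ell\ge\ell-C\Theta,\qquad\limsup\frac{|\hat\ell|}{|h|}\le C|\xi|.
\end{equation}
Note also that $\Theta/|h|^2\to\lambda$.

Let $\Sigma=\ell S$, so that \eqref{gen} becomes $\Tr(\Sigma W\Sigma)=H+\ell\kappa$. Then
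\[
\hat\Sigma=\hat\ell\bar S+\bar\ell\hat S,\qquad\bar\Sigma=\bar\ell S+E,\qquad E:=\bar\ell(\bar S-S)+\hat\ell\hat S=O(|h|^2).
\]
For a function $\Psi(x,h)$ define
\[
\M\Psi=\sum_{j=1}^N\frac{d^2}{d\tau^2}\Big|_{\tau=0}\Psi\big(x+\tau\bar\Sigma e_j,\,h+\tau\hat\Sigma e_j\big).
\]
Under these variations $x\pm h$ moves with velocity $\Sigma_\pm e_j$. Using the equation at the three points, we find
\begin{align*}
\tfrac12\M\Theta&=\bar H+\bar\ell\bar\kappa+\hat\ell\hat\kappa-\Tr(\bar\Sigma W\bar\Sigma)\\
&=\Big[\bar H-\frac{\bar\ell^2}{\ell^2}H+\bar\ell\kappa\Big(1-\frac{\bar\ell}\ell\Big)\Big]+\bar\ell(\bar\kappa-\kappa)+\hat\ell\hat\kappa-2\bar\ell\Tr(SWE)+O(|h|^4).
\end{align*}
By \eqref{lim2} and $H,\kappa\ge0$, the bracket is at most $C\Theta$. For the other terms we use \eqref{lim1}, \eqref{lim2}, \eqref{W}, the boundedness of $\xi$, and
\[
|D^j\kappa|\le C|\xi|^{p-j}\quad(j=1,2),\qquad|D^jS|\le C|\xi|^{\frac{p-2}2-j}\quad(j=0,1,2).
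\]
After division by $|h|^2$, the terms $\bar\ell(\bar\kappa-\kappa)+\hat\ell\hat\kappa$ contribute in the limit at most
\[
C\big(|\xi|^{p-1}|\nabla b|+\lambda^2|\xi|^{p-2}+\lambda|\xi|^p\big)\le C\big(|\xi|^{p-1}|\nabla b|+\lambda\big).
\]
In the term containing $E$, the product $\hat\ell\hat S$ contributes at most $C\lambda$, and $\lambda^2D^2S[e,e]$ at most $C\lambda^2|\xi|^{-2}$. For the remaining part we note that $2\Tr(SW\,DS[\nabla b])=\Tr(W\,Da[\nabla b])$, because $a=S^2$. Altogether,
\begin{equation}\label{up}
\limsup\frac{\M\Theta}{|h|^2}\le\ell^2\Tr\big(W\,Da[\nabla b]\big)+C\big(|\xi|^{p-1}|\nabla b|+\lambda+\lambda^2|\xi|^{-2}\big).
\end{equation}

On the other hand, the second order condition for \eqref{min} gives
\[
\M\Theta\ge|h|^2\Tr(\bar\Sigma D^2b\,\bar\Sigma)+4\langle\hat\Sigma h,\bar\Sigma\nabla b\rangle+\big(2(b+\mu)-C\eps\big)\Tr\hat\Sigma^2.
\]
Here $b+\mu\to\lambda\ge0$ and $\limsup|\hat\Sigma|/|h|\le C(|\xi|^{p/2}+\lambda|\xi|^{p/2-2})$. Hence
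\begin{equation}\label{low}
\liminf\frac{\M\Theta}{|h|^2}\ge\ell^2\Tr(a\,D^2b)-C\big(|\xi|^{p-1}+\lambda|\xi|^{p-3}\big)|\nabla b|-C_*\eps,
\end{equation}
where only $C_*$ depends on $x_*$. Comparing \eqref{up} with \eqref{low}, recalling \eqref{L} and letting $\eps\to0$, we obtain \eqref{visc}.

If $p=2$, then $v\in C^2(O)$, $S=I$ and $\kappa$ is smooth. The same argument then applies at every point of $O$, and the terms containing derivatives of $S$ are absent.
\end{proof}

\begin{lemma}\label{pos}
We have $\lambda>0$ in $O\setminus Z$. If $p=2$, then $\lambda>0$ in $O$.
\end{lemma}

\begin{proof}
By Lemma \ref{key}, locally in $O\setminus Z$ the function $\lambda\ge0$ satisfies a uniformly elliptic inequality $\Tr(a\,D^2\lambda)\le C(|\nabla\lambda|+\lambda)$ in the viscosity sense. The strong maximum principle applies, since Hopf's proof only uses smooth barriers. The set $O\setminus Z$ is connected, because $Z$ is compact and convex and $N\ge2$. So either $\lambda>0$ or $\lambda\equiv0$ on it.

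In the second case $\det D^2v\equiv0$ in $O\setminus Z$, and $\nabla v(O)$ has measure zero by Sard's theorem. But $\nabla v(O)$ contains every small vector $y$, since $v-\langle y,\cdot\rangle$ then has an interior maximum. This proves the first claim. For $p=2$ the same argument applies in the whole of $O$.
\end{proof}

\section{Proof of the main theorems and their consequences}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v$ be given by Lemma \ref{conc} and let $O=\{v>1/2\}$. We are in the setting of Subsection \ref{least}, with $\ell(s)=s$, $Z=\A$ and $\max v=1$. Moreover $\beta\ge\beta_0>0$ in $O$.

\medskip
\emph{Step 1: $\lambda\ge\eps|\xi|$ near $\A$, for some $\eps>0$.}
For a unit vector $\omega$ and small $\eta>0$, set
\[
b_0=\eps\big(\langle\xi,\omega\rangle+1-v\big),\qquad b_\eta=\eps\,(v^\eta+1-v),\qquad v^\eta(x)=\frac{v(x+\eta\omega)-v(x)}\eta.
\]
We use the difference quotient because $b_0$ need not be $C^2$. By concavity $1-v\le|\xi|\diam O$. Hence, with $C_0=1+\diam O$ and by \eqref{W},
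\begin{equation}\label{b0}
b_0\le C_0\,\eps\,|\xi|,\qquad|\nabla b_0|\le C\eps\,|\xi|^{2-p}.
\end{equation}
Subtract the equations at $x+\eta\omega$ and at $x$, and mark values at the former point by a tilde. We get
\[
\Tr(a\,D^2v^\eta)=-\frac{\tilde\beta-\beta}\eta+\Tr\Big(\frac{\tilde a-a}\eta\,\tilde W\Big).
\]
As $\eta\to0$, the last term and $\Tr(W\,Da[\nabla v^\eta])$ have the same limit, locally uniformly in $O\setminus\A$. Also, the gradient of $x\mapsto\beta(v,\xi)$ is bounded a.e.\ by $C(|\xi|+|\xi|^{p-1}|W|)\le C|\xi|$. Thus $|\Lin v^\eta|\le C|\xi|+o(1)$. Since $a(\xi)\xi=(p-1)|\xi|^{p-2}\xi$, we have $\Lin(1-v)=(p-1)\beta$. Therefore
\begin{equation}\label{Lb}
\Lin b_\eta\ge\eps\big((p-1)\beta_0-C|\xi|\big)-o(1)\qquad\text{locally uniformly in $O\setminus\A$}.
\end{equation}

Let $O'\Subset O$ be an open neighbourhood of $\A$. By Lemma \ref{pos}, for all small $\eps$ we have $\lambda\ge C_0\eps|\xi|\ge b_0$ on $\partial O'$. Suppose that
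\[
\inf_{O'\setminus\A}(\lambda-b_0)=-3\tau<0.
\]
As $\lambda\ge0$ and $b_0=0$ on $\A$, the set $Y=\{x\in\overline{O'}\setminus\A:\lambda-b_0\le-\tau\}$ is a compact subset of $O'\setminus\A$. Since $b_\eta\to b_0$ uniformly on $\overline{O'}$, for small $\eta$ the function $\lambda-b_\eta$ attains its infimum over $O'\setminus\A$ at a point of $Y$.

We apply Lemma \ref{key} at this point and let $\eta\to0$. On $Y$ we have $\lambda\le C_0\eps|\xi|$, and $\nabla b_\eta\to\nabla b_0$ uniformly. So \eqref{visc}, \eqref{b0} and \eqref{Lb} give, at some point of $Y$,
\[
\eps\big((p-1)\beta_0-C|\xi|\big)\le C\big(|\xi|^{p-1}+\eps|\xi|^{p-2}\big)\,\eps\,|\xi|^{2-p}+C\eps|\xi|+C\eps^2.
\]
That is,
\[
(p-1)\beta_0\le C_1(|\xi|+\eps),
\]
with $C_1$ independent of $O'$, $\eps$ and $\omega$. This is impossible if we first choose $O'$ so that $\sup_{O'}|\xi|$ is small, and then take $\eps$ small. With these choices $\lambda\ge b_0\ge\eps\langle\xi,\omega\rangle$ in $O'\setminus\A$ for every $\omega$, as claimed.

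\medskip
\emph{Step 2: uniqueness and proof of \eqref{all}.}
From $u=M-\delta+\delta v^m$ we get
\begin{equation}\label{uv}
-D^2u\ge\big(c\,\lambda-C|\xi|^2\big)I\qquad\text{in $O\setminus\A$}.
\end{equation}
By Step 1, $-D^2u\ge c\,|\nabla u|\,I$ at all points outside $\A$ and sufficiently close to it. Hence there is $R>0$ such that, for all small $t>0$, the principal curvatures of $\partial\K_t$ are at least $1/R$. By Blaschke's rolling theorem \cite[Section 3.2]{Sch}, $\K_t$ is then an intersection of closed balls of radius $R$.

By the parallelogram law, a ball of radius $R$ which contains $x$ and $y$ also contains the ball with centre $(x+y)/2$ and radius $|x-y|^2/(8R)$. So $\K_t$ contains a ball of radius $r=(\diam\K_t)^2/(8R)$. Comparing $u-M+t$ with a multiple of the torsion function of this ball, we obtain $t\ge c\,r^{p'}$. Therefore
\[
\diam\K_t\le C\,t^{1/(2p')}\qquad\text{for all small $t>0$}.
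\]
It follows that $\A$ is a single point $x_0$ and that \eqref{all} holds. By Lemma \ref{crit}, $x_0$ is the only critical point.

\medskip
In view of \eqref{uv}, to prove \eqref{quad} it suffices to bound $\lambda$ from below by a positive constant near $x_0$. For $p=2$ this follows from Lemma \ref{pos}. From now on $p>2$ and $x_0=0$, and we fix a ball $B_{4R}\Subset O$.

\medskip
\emph{Step 3: a linear inequality.}
Let $z=\sqrt\lambda$, which is positive in $O\setminus\{0\}$. If a $C^2$ function $\zeta$ touches $z$ from below, then Lemma \ref{key} applied to $b=\zeta^2$ gives, at the contact point,
\[
2z\,\Lin\zeta+2|\xi|^{p-2}|\nabla\zeta|^2\le Cz\big(|\xi|^{p-1}+\lambda|\xi|^{p-3}\big)|\nabla\zeta|+C\lambda\big(1+\lambda|\xi|^{-2}\big).
\]
By Young's inequality and $\lambda|\xi|^{p-2}\le C$, this implies $\Lin\zeta\le C_2(1+\lambda|\xi|^{-2})z$. Set
\[
\V=C_2\big(1+\min\{\lambda,1\}\,|\xi|^{-2}\big).
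\]
We have shown that
\begin{equation}\label{z}
\Lin\zeta\le\V z\quad\text{at every local minimum point of $z-\zeta$ in $O\setminus\{0\}$ at which $z\le1$.}
\end{equation}

We claim that
\begin{equation}\label{morrey}
\int_{B_r(x)\cap B_R}\V\,dy\le C\,r^{N-4/p}\qquad\text{for $x\in B_R$, $0<r\le4R$}.
\end{equation}
Let $s_2(W)=\sum_{i<j}(W_{ii}W_{jj}-W_{ij}^2)$ be the second elementary symmetric function of the eigenvalues of $W$. It is at least $c\,\lambda|W|$, so \eqref{W} gives $\lambda\le C|\xi|^{p-2}s_2(W)$.

By Lemma \ref{pos}, $v$ is strictly concave. Hence the map $(\partial_iv,\partial_jv)$ is injective on each plane parallel to $e_i$ and $e_j$, and its Jacobian is $W_{ii}W_{jj}-W_{ij}^2$. The area formula on these planes and Fubini's theorem yield, with $B'=B_r(x)\cap B_R$,
\[
\int_{B'\cap\{|\xi|\le\rho\}}s_2(W)\,dy\le C\,r^{N-2}\rho^2\qquad\text{for all $\rho>0$}.
\]
Summing over the sets $\{2^{-k-1}\rho<|\xi|\le2^{-k}\rho\}$, $k\ge0$, and using $p>2$, we get
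\[
\int_{B'\cap\{|\xi|\le\rho\}}\lambda\,|\xi|^{-2}\,dy\le C\,r^{N-2}\rho^{p-2}.
\]
Thus $\int_{B'}\V\,dy\le C(r^N+r^{N-2}\rho^{p-2}+r^N\rho^{-2})$, and the choice $\rho=r^{2/p}$ proves \eqref{morrey}.

\medskip
\emph{Step 4: the Green potential of $\V$ is bounded.}
By \eqref{W}, $|\xi|^{p-1}$ is Lipschitz in $O$. Let $\vartheta_0>0$ be its minimum on $\partial B_{4R}$. Define $\vartheta=\min\{|\xi|^{p-1},\vartheta_0\}$ in $B_{4R}$ and $\vartheta=\vartheta_0$ elsewhere, and let $\Lambda$ be the Lipschitz constant of $\vartheta$ on $\R^N$. In $B_{4R}$ the eigenvalues of $a(\xi)$ are comparable to the weight
\[
\varrho=\vartheta^\gamma,\qquad\gamma=\frac{p-2}{p-1}.
\]
Let $B$ be any ball, $r$ its radius, and $\vartheta_B=\sup_B\vartheta$. If $\vartheta_B\ge4\Lambda r$, then $\vartheta\ge\vartheta_B/2$ on $B$. If $\vartheta_B<4\Lambda r$, then \eqref{W} and the divergence theorem give
\[
\int_{B\cap B_{4R}}\varrho^{-1}\,dy\le-C\int_{B\cap B_{4R}}\Delta v\,dy\le C\,r^{N-1}\vartheta_B^{1-\gamma}\le C\,r^{N-\gamma}\le C\,r^N\vartheta_B^{-\gamma},
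\]
while $\vartheta=\vartheta_0=\vartheta_B$ on $B\setminus B_{4R}$. In both cases the mean of $\varrho^{-1}$ over $B$ is at most $C\vartheta_B^{-\gamma}$, so $\varrho$ is a Muckenhoupt $A_2$ weight. For $r\le4R$ this mean is also at most $Cr^{-\gamma}$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{mass}
\varrho(B):=\int_B\varrho\,dy\ge c\,r^{N+\gamma}.
\end{equation}

For a symmetric operator in divergence form whose coefficient matrix is comparable to an $A_2$ weight $\varrho$, the Green function $\Gamma\ge0$ of the ball $B_{4R}$ satisfies
\[
\Gamma(x,y)\le C\int_{|x-y|}^{4R}\frac{r\,dr}{\varrho(B_r(x))}\qquad\text{for $x,y\in B_R$},
\]
see \cite[Section 3]{FJK}. We apply this to $-\Lin$. By Fubini's theorem, \eqref{morrey} and \eqref{mass},
\begin{equation}\label{green}
\sup_{x\in B_R}\int_{B_R}\Gamma(x,y)\V(y)\,dy\le C\int_0^{4R}r^{1-\frac4p-\gamma}\,dr=:C_3.
\end{equation}
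The last integral is finite because
\[
2-\frac4p-\gamma=\frac{(p-2)^2}{p(p-1)}>0.
\]

\medskip
\emph{Step 5: proof of \eqref{quad}.}
For $0<\eta<R$ let $D_\eta=B_R\setminus\overline B_\eta$ and
\[
\psi_\eta(x)=\int_{D_\eta}\Gamma(x,y)\V(y)\,dy.
\]
Then $-\Lin\psi_\eta=\V$ and $0\le\psi_\eta\le C_3$ in $D_\eta$, by \eqref{green}. Let $\chi_\eta\ge0$ solve $\Lin\chi_\eta=0$ in $D_\eta$, with $\chi_\eta=1$ on $\partial B_\eta$ and $\chi_\eta=0$ on $\partial B_R$. Away from the origin, $\Lin$ is locally uniformly elliptic with $C^{1,\alpha}$ coefficients and $\V$ is locally H\"older continuous. So both functions belong to $C^2(D_\eta)\cap C^0(\overline{D_\eta})$.

The matrix $a(\xi)$ is bounded, and a point has zero capacity when $N\ge2$. Hence the energy of $\chi_\eta$ tends to zero with $\eta$. By the Poincar\'e inequality on fixed annuli and interior estimates, $\chi_\eta\to0$ pointwise in $B_R\setminus\{0\}$.

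Let $z_0=\min\{1,\min_{\partial B_R}z\}>0$ and $\zeta=z_0(e^{-\psi_\eta}-\chi_\eta)\le1$. Then $\zeta\le z$ on $\partial D_\eta$, and
\[
\Lin\zeta\ge z_0\,\V e^{-\psi_\eta}\ge\V\zeta\qquad\text{in $D_\eta$}.
\]
At a negative minimum of $z-\zeta$, \eqref{z} would give $\Lin\zeta\le\V z<\V\zeta$. Therefore $z\ge\zeta$ in $D_\eta$. Letting $\eta\to0$, we conclude that $z\ge z_0e^{-C_3}$ in $B_R\setminus\{0\}$.
\end{proof}

We turn to continuous reactions. The first step of the next proof is a form of the classical $P$-function estimate of Payne and Philippin \cite{PP}.

\begin{proof}[Proof of Theorem \ref{cont}]
By Lemma \ref{crit} the critical set is $\A$, which has empty interior. It remains to exclude $\dim\A=N-1$.

Put $w=M-u$, $T=M/2$, $g(t)=f(M-t)$ and $G(t)=\int_0^tg$, so that $\Delta_pw=g(w)$. For small $|\eta|$, define $t_\eta\ge0$ by $G(t_\eta)=\max\{-\eta,0\}$, and set
\[
R_\eta(t)=\int_{t_\eta}^t\big(p'(G(s)+\eta)\big)^{-1/p}\,ds\quad(t_\eta\le t\le T),\qquad\rho_\eta=R_\eta(w).
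\]
Taking $G(s)+\eta$ as the variable of integration, one sees that $\sup_{[t_\eta,T]}|R_\eta-R_0|\to0$ as $\eta\to0$. A computation shows that, weakly,
\begin{equation}\label{rho}
\Delta_p\rho_\eta=k_\eta\,\big(1-|\nabla\rho_\eta|^p\big),\qquad k_\eta=\frac{g(w)}{\big(p'(G(w)+\eta)\big)^{1/p'}},
\end{equation}
in $\{t_\eta<w<T\}$, and in the whole of $\{w<T\}$ if $\eta>0$. The right-hand side is continuous. By the weak comparison principle, \eqref{rho} can therefore be tested in the viscosity sense with $C^2$ functions having non-zero gradient.

\medskip
\emph{Step 1: a monotone quantity.}
Let $h_\omega(t)=\max_{x\in\K_t}\langle x,\omega\rangle$ for $|\omega|=1$. We claim that
\begin{equation}\label{mono}
t\mapsto h_\omega(t)-R_0(t)\quad\text{is non-decreasing on $[0,T]$}.
\end{equation}
If $\eta>0$ and $\Lambda>1$, the function $\rho_\eta-\Lambda\langle x,\omega\rangle$ has no interior minimum in $\K_t$, since \eqref{rho} would give $0\le k_\eta(1-\Lambda^p)$ there. Its minimum is thus attained on $\{w=t\}$. It follows that
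\[
R_\eta(s)-\Lambda h_\omega(s)\ge R_\eta(t)-\Lambda h_\omega(t)\qquad\text{for $0\le s<t$}.
\]
Letting $\eta\downarrow0$ and $\Lambda\downarrow1$ proves \eqref{mono}. As $\omega$ is arbitrary, we also obtain
\begin{equation}\label{incl}
\K_t\supseteq\A+\overline B_{R_0(t)}.
\end{equation}

Suppose now that $\dim\A=N-1$. We choose coordinates $x=(x_1,x')$ and $r>0$ such that
\[
\{x_1=0,\ |x'|\le2r\}\subseteq\A\subseteq\{x_1=0\}.
\]

\emph{Step 2: $h_{e_1}(t)>R_0(t)$ for $0<t\le T$.}
Otherwise $h_{e_1}=R_0$ on $[0,t]$ by \eqref{mono}, and so $\rho_0\ge x_1$ in $\K_t$. Let $Y$ be the set of points of $\{0<w<t\}$ where equality holds. At such a point $\nabla\rho_0=e_1$. Near it, by \eqref{rho}, $\rho_0-x_1$ solves a linear, homogeneous, uniformly elliptic equation with bounded coefficients. The strong maximum principle \cite[Theorem 8.19]{GT} shows that $Y$ is open.

Consider the hyperplane $\Pi=\{x_1=R_0(t/2)\}$. The set $Y\cap\Pi=\{w=t/2\}\cap\Pi$ is non-empty, compact and relatively open in $\Pi$. This is absurd, since $N\ge2$.

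\medskip
\emph{Step 3: a barrier.}
Fix $t>0$ so small that $d:=R_0(t)\le r^2/2$ and $k_0>2N$ in $\{0<w\le t\}$. By \eqref{incl}, $\K_t$ contains $[0,d]\times\{|x'|\le2r\}$, and $\rho_0\le x_1$ on this cylinder. By Step 2, $\K_t$ also contains a point with $x_1>d$. By convexity, the top $\{x_1=d\}$ of the smaller cylinder
\[
Q=[0,d]\times\{|x'|\le r\}
\]
lies in the interior of $\K_t$, so that $\rho_0<d$ on it. Let
\[
b=x_1-\eps\Big(x_1+\frac{r^2}2-|x'|^2\Big).
\]
For small $\eps>0$ we have $\rho_0\le b$ on the top and on the lateral boundary of $Q$. Moreover, in $Q$,
\[
\nabla b\ne0,\qquad\Delta_pb\le2N\eps,\qquad1-|\nabla b|^p\ge\eps.
\]

Since $b(0)<0$, there is a point of $Q$ where $x_1>0$, hence $w>0$, and $b<0$. So, as $\eta\uparrow0$, the maximum of $\rho_\eta-b$ over $Q\cap\{w\ge t_\eta\}$ stays above a positive constant. For $\eta<0$ close to zero, it is therefore not attained on the top or on the lateral boundary. It is not attained on the bottom, where $w=0<t_\eta$. Nor is it attained on $\{w=t_\eta\}$, because $\nabla w\ne0$ there and $R_\eta'(t_\eta)=+\infty$. Thus \eqref{rho} can be tested at the maximum point, and gives
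\[
2N\eps\ge\Delta_pb\ge k_\eta\big(1-|\nabla b|^p\big)\ge k_0\,\eps>2N\eps,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{strict}]
By standard regularity theory $u\in C^1(\overline\Omega)$. By \cite[Theorem 1.2]{BMS1}, under the present assumptions $v=\varphi(u)$ is concave, so $u$ is quasi-concave.

The function $F/f$ is positive and convex, so its reciprocal is locally Lipschitz and locally semiconcave. The identity $f=F\cdot(F/f)^{-1}$ shows first that $f$ is locally Lipschitz, whence $F\in C^{1,1}_{\rm loc}(\R_+)$, and then that \eqref{sc} holds. By Theorem \ref{main}, $v$ has a single maximum point $x_0$.

A computation gives
\[
-\Delta_pv=\frac{p+(p-1)|\nabla v|^p}{\ell(v)},\qquad\ell(\varphi(t))=p\,\frac{F(t)^{1/p'}}{f(t)}.
\]
Since $\ell'(\varphi(t))=p\,(F/f)'(t)-1$, the function $\ell$ is convex. Hence Lemma \ref{pos} applies, with $H=0$, on each set $\{u>t\}$ with $0<t<M$. It shows that $D^2v<0$ in $\Omega\setminus\{x_0\}$. The derivative of the $C^1$ function $v$ along any segment is then strictly decreasing, so $v$ is strictly concave.
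\end{proof}

\appendix
\section{An example with quadratic decay}

Let $N=2$ and $\Phi(\xi)=|\xi|^p/p$. For positive definite $2\times2$ matrices $a$ and $X$, expanding $\det(a+X)$ shows that
\[
\Tr\big(a\,(a+X)^{-1}\big)=1\quad\Longleftrightarrow\quad\det X=\det a.
\]
Recall that $a=D^2\Phi$, so that $\det a(\xi)=(p-1)|\xi|^{2(p-2)}$. Suppose that $V$ is convex and $C^1$, with $V(0)=0$ and $\nabla V(0)=0$, and that it is $C^2$ with $D^2V>0$ away from the origin. Let $w$ be the Legendre transform of
\[
U=\Phi+\sqrt{p-1}\,V,
\]
taken over a small disc centred at the origin. Near the origin $w$ is $C^1$ and strictly convex, with minimum $w(0)=0$. For $x=\nabla U(\xi)\neq0$ we have $\Delta_pw(x)=\Tr(a(\xi)D^2U(\xi)^{-1})$. Hence $\Delta_pw=1$ near the origin if and only if
\begin{equation}\label{MA}
\det D^2V=|\xi|^{2(p-2)}.
\end{equation}
The origin is removable for both equations, since the gradients are continuous. Equation \eqref{MA} was studied by Daskalopoulos and Savin \cite{DS}. A related change of variables is used for homogeneous solutions in \cite{Enache}.

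\begin{ex}\label{example}
Let $p>2$. By \cite[Theorems 1.1--1.3]{DS}, equation \eqref{MA} has a convex $C^2$ solution $V$, smooth away from the origin, which in suitable linear coordinates is comparable to $|\xi_1|^{2p-2}+\xi_2^2$ near the origin. Thus $U(\xi)\ge c\,\langle\xi,e\rangle^2$ there for some unit vector $e$, and so $w(se)\le Cs^2$.

For small $M>0$, the set $\Omega=\{w<M\}$ is a smooth bounded convex domain, and $u=M-w$ is its $p$-torsion function. It satisfies
\[
M-u(se)\le C\,s^2\qquad\text{for small $|s|$}.
\]
The exponent $2$ in \eqref{quad} is therefore optimal.
\end{ex}

\begin{remark}\label{planar}
Let $1<p<2$, and let $u$ be the $p$-torsion function of a smooth bounded convex planar domain, with $x_0=0$. By Theorem \ref{main}, $w=M-u$ has positive definite Hessian in a punctured neighbourhood of the origin. Its Legendre transform $U$ is therefore $C^1$ near the origin, and $\Tr(a\,(D^2U)^{-1})=1$ forces $D^2U>a$ away from it.

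So $V=(U-\Phi)/\sqrt{p-1}$ is a convex solution of \eqref{MA}. By \cite[Theorem 1.5]{DS}, it is asymptotic at the origin to the radial solution $\Phi/\sqrt{p-1}$. Hence $U/\Phi\to2$, that is,
\[
M-u(x)=\frac{|x|^{p'}}{p'\,2^{p'-1}}\,\big(1+o(1)\big)\qquad\text{as $x\to0$}.
\]
\end{remark}

\end{document}
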